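\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.95in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Dcal}{\mathcal D}
\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Note on a Result of Fang and Wang:\\ the Thinning Problem via Signed Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang and Wang recently proved Talagrand's thinning conjecture by Fourier
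analysis. We give an elementary proof of their theorem, with the same constant.
A short induction shows that the probability of an increasing family is the
least quadratic cost of a signed cover, and the theorem follows by restricting
one optimal cover.
\end{abstract}

\section{Introduction}

Talagrand's paper \cite{talagrand} asks when the smallness of a family of sets
can be certified by an explicit cover. Its questions lie behind the theorems on
expectation thresholds in \cite{fknp,park_pham}, and they have a Gaussian
counterpart, settled in \cite{hst}.

Among them is the discrete convexity conjecture, which concerns the sets not
contained in a union of a few members of a large family. Li \cite{li} proved its
fractional form by a spectral argument related to \cite{friedgut,eff}, and a
proof of the integral form has since been announced \cite{openai}. Talagrand had
also proposed a stronger substitute for the fractional form, his Conjecture~7.8:
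independent thinning turns a spread measure into one that is dominated by a
product measure.

We know of two proofs of Conjecture~7.8, both derived from Li's. Fang and Wang
\cite{fw}, who settled it, use a signed kernel between two biased Fourier bases.
Park and Talagrand \cite{pt} present an AI-generated proof of a stronger,
logarithmic inequality. That proof extends the Fourier expansion of an indicator
to $\mathbb R^N$, evaluates it at an auxiliary random point, and applies the
Cauchy--Schwarz and Jensen inequalities. Each proof needs Parseval's identity, a
second moment computation under a new measure, and a vanishing lemma.

In this note, one induction on the ground set takes the place of these three
steps. It gives an exact formula for the probability of an increasing family in
terms of covers. The thinning theorem then holds for the same reason that a
family with a cheap cover carries no spread measure.

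\subsection{Definitions and the Main Result}

Let $V$ be a finite set; unless stated otherwise, $V=[N]=\{1,\dots,N\}$. For
$0<s<1$, the random set $X_s\subseteq V$ contains each point independently with
probability $s$, and $\mu_s$ is its law. A family $\Ucal\subseteq2^V$ is
\emph{increasing} if it is closed under taking supersets within $V$.

\begin{definition}[Spread measures and thinning]
Let $J$ be a random subset of $[N]$ with law $\nu$. We call $\nu$
\emph{$q$-spread} if $\Pp(I\subseteq J)\le q^{|I|}$ for all $I\subseteq[N]$.
We write $T_t\nu$ for the law of $J\cap X_t$, with $X_t$ independent of $J$.
\end{definition}

The notation $\rho\le_d\sigma$ means that random sets $A\sim\rho$ and
$B\sim\sigma$ can be coupled so that $A\subseteq B$ almost surely. As in
\cite{fw}, we use the standard criterion of Strassen \cite{strassen}:
$\rho\le_d\sigma$ if and only if $\rho(\Ucal)\le\sigma(\Ucal)$ for all increasing
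$\Ucal$.

\begin{theorem}[Fang and Wang \cite{fw}]\label{thm:main}
Let $N\ge1$ and $t,q,p\in(0,1)$, and suppose that
\begin{equation}\label{eq:condition}
\frac{tq(1-p)}{p(1-t)}\le1.
\end{equation}
Then every $q$-spread law $\nu$ on $2^{[N]}$ satisfies $T_t\nu\le_d\mu_p$.
In particular,
\[
T_t\nu\le_d\mu_{p_*},\qquad p_*=\frac{tq}{1-t+tq}.
\]
\end{theorem}

\begin{corollary}[{\cite[Conjecture 7.8]{talagrand}}]\label{cor:conjecture}
If $0<\alpha\le(\sqrt5-1)/2$ and $0<p<1$, then every $\alpha p$-spread law $\nu$
satisfies $T_\alpha\nu\le_d\mu_p$.
\end{corollary}

The argument below borrows three ideas. Weighted covers, and their pairing with
spread measures, come from \cite[Section 6]{talagrand}. Applying spreadness to
squared coefficients, as our last step does, comes from \cite{li,fw}. The minimum
in Lemma~\ref{lem:cover} is, after a change of variables, the one in Selberg's
sieve \cite{selberg}. Our contribution is the formulation by covers, its
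inductive proof, and the observation that it gives Theorem~\ref{thm:main} at
once. Sections~\ref{sec:cover} and~\ref{sec:proof} contain the whole proof;
Section~\ref{sec:relation} only explains the links to earlier work.

\section{The Covering Argument}\label{sec:cover}

For a function $a:2^V\to\mathbb R$ and a set $A\subseteq V$, put
$a[A]=\sum_{I\subseteq A}a(I)$.

\begin{definition}[Signed covers]
The function $a$ is a \emph{signed cover} of $\Ucal\subseteq2^V$ if $a[A]=1$ for
every $A\in\Ucal$. Its cost at density $s\in(0,1)$ is
\[
\cost_s(a)=\sum_{I\subseteq V}\Bigl(\frac s{1-s}\Bigr)^{|I|}a(I)^2.
\]
\end{definition}

\begin{lemma}[Probability is the least cost]\label{lem:cover}
For every increasing $\Ucal\subseteq2^V$ and every $s\in(0,1)$,
\[
\mu_s(\Ucal)=\min\{\cost_s(a): a\text{ is a signed cover of }\Ucal\}.
\]
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $V=\varnothing$, then $\Ucal$ is $\varnothing$ or
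$\{\varnothing\}$, and the minimum is $0$ or $1$ respectively. Otherwise fix
$v\in V$ and let $V'=V\setminus\{v\}$. The two sections
\[
\Ucal_0=\{A\subseteq V':A\in\Ucal\},\qquad
\Ucal_1=\{A\subseteq V':A\cup\{v\}\in\Ucal\}
\]
are increasing in $2^{V'}$, and $\Ucal_0\subseteq\Ucal_1$. Functions $a$ on $2^V$
correspond bijectively to pairs $(b_0,b_1)$ of functions on $2^{V'}$ through
\[
a(I)=(1-s)b_0(I)+sb_1(I),\qquad
a(I\cup\{v\})=(1-s)\bigl(b_1(I)-b_0(I)\bigr)\qquad(I\subseteq V'),
\]
since this $2\times2$ system has determinant $1-s\ne0$. For $A\subseteq V'$,
summing over $I\subseteq A$ gives
\[
a[A]=(1-s)b_0[A]+sb_1[A],\qquad a[A\cup\{v\}]=b_1[A].
\]
As $\Ucal_0\subseteq\Ucal_1$, it follows that $a$ is a signed cover of $\Ucal$
exactly when $b_0$ and $b_1$ are signed covers of $\Ucal_0$ and $\Ucal_1$.
Next, the identity
$\bigl((1-s)x+sy\bigr)^2+s(1-s)(y-x)^2=(1-s)x^2+sy^2$ reads
\[
a(I)^2+\frac s{1-s}\,a(I\cup\{v\})^2=(1-s)b_0(I)^2+sb_1(I)^2,
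\]
and hence
\[
\cost_s(a)=(1-s)\cost_s(b_0)+s\cost_s(b_1).
\]
We may therefore minimize over $b_0$ and $b_1$ separately. By induction, the
minimum is attained and equals
$(1-s)\mu_s(\Ucal_0)+s\mu_s(\Ucal_1)=\mu_s(\Ucal)$.
\end{proof}

\begin{remark}[Negative weights are needed]
Let $\Ucal$ consist of the nonempty subsets of $\{1,2\}$, and let $s=1/2$. The
optimal cover gives the sets $\varnothing,\{1\},\{2\},\{1,2\}$ the weights
$\frac34,\frac14,\frac14,-\frac14$, and costs $\frac34=\mu_{1/2}(\Ucal)$. The
only signed cover without a negative weight has weights $1,0,0,0$, and costs~$1$.
\end{remark}

\section{Proof of Theorem \ref{thm:main} and of its corollary}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Ucal\subseteq2^{[N]}$ be increasing. By Lemma~\ref{lem:cover}, it has a
signed cover $a$ with $\cost_p(a)=\mu_p(\Ucal)$. For each $j\subseteq[N]$, the
restriction of $a$ to $2^j$ is a signed cover of $\Ucal\cap2^j$, which is
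increasing in $2^j$. So the same lemma, with $V=j$ and $s=t$, gives
\begin{equation}\label{eq:restrict}
\Pp(j\cap X_t\in\Ucal)\le\sum_{I\subseteq j}\Bigl(\frac t{1-t}\Bigr)^{|I|}a(I)^2.
\end{equation}
Condition \eqref{eq:condition} says that $tq/(1-t)\le p/(1-p)$. Averaging
\eqref{eq:restrict} over $j\sim\nu$ and using spreadness, we obtain
\[
T_t\nu(\Ucal)\le\sum_{I\subseteq[N]}\Bigl(\frac{tq}{1-t}\Bigr)^{|I|}a(I)^2
\le\cost_p(a)=\mu_p(\Ucal).
\]
Thus $T_t\nu\le_d\mu_p$. The value $p=p_*$ lies in $(0,1)$ and gives equality in
\eqref{eq:condition}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
For $t=\alpha$ and $q=\alpha p$, the left side of \eqref{eq:condition} is
$\alpha^2(1-p)/(1-\alpha)$. This is at most $1$, because $\alpha^2+\alpha\le1$.
\end{proof}

\section{The optimal cover and the earlier arguments}\label{sec:relation}

The proof never needs to know the optimal cover. Computing it shows how the
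approaches are related.

\begin{remark}[The coefficients of Fang and Wang]
Let $\widehat f_p(I)$ be the $p$-biased Fourier coefficients of the indicator $f$
of $\Ucal$, and put $a(I)=((1-p)/p)^{|I|/2}\widehat f_p(I)$. Then
$a[A]=\Pp(X_p\in\Ucal\mid A\subseteq X_p)$, so $a$ is a signed cover. It costs
$\mu_p(\Ucal)$ by Parseval's identity, and by strict convexity it is the only
optimal cover. Thus \eqref{eq:restrict} is the same inequality as
\cite[Proposition 3.3]{fw}, obtained here without a kernel or a basis.
\end{remark}

\begin{remark}[The inequality of Park and Talagrand]
Assume that $\Dcal=2^{[N]}\setminus\Ucal$ is nonempty. Call a signed cover $a'$
\emph{proper} if $a'(\varnothing)=0$. The signed covers with weight $\gamma\ne1$
on $\varnothing$ are the functions $\gamma\delta_\varnothing+(1-\gamma)a'$ with
$a'$ proper, where $\delta_\varnothing$ is the unit weight on $\varnothing$.
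If $a'$ costs $c$, such a cover costs $\gamma^2+(1-\gamma)^2c$, whose minimum over
$\gamma$ is $c/(1+c)$. Covers with $\gamma=1$ cost at least $1>\mu_s(\Ucal)$ and
are not optimal. Lemma~\ref{lem:cover} is therefore equivalent to
\begin{equation}\label{eq:proper}
\frac1{\mu_s(\Dcal)}=1+\min\{\cost_s(a'):a'\text{ is a proper signed cover of }\Ucal\}.
\end{equation}
Restriction preserves properness. With $\theta(j)=\Pp(j\cap X_t\in\Dcal)$, the
argument of Section~\ref{sec:proof} now gives
$\E[1/\theta(J)]\le1/\mu_p(\Dcal)$ under the hypotheses of
Theorem~\ref{thm:main}. This bound is implicit in \cite{pt}. By Jensen's
inequality it implies their Theorem~2.1, namely
$\E\log\theta(J)\ge\log\mu_p(\Dcal)$.
\end{remark}

\begin{remark}[Selberg's sieve]
In the language of sets, Selberg \cite{selberg} minimizes
$\E\,\lambda[X_s]^2$ over the real functions $\lambda$ supported on $\Dcal$ with
$\lambda(\varnothing)=1$, and finds the value $(1-s)^N/\mu_s(\Dcal)$; see
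\cite[Chapter 7]{fi}. Put $a'(\varnothing)=0$ and $a'(I)=(-1)^{|I|+1}\lambda[I]$
for $I\ne\varnothing$. M\"obius inversion gives $a'[A]=1-(-1)^{|A|}\lambda(A)$,
so Selberg's weights correspond exactly to proper signed covers. Moreover,
$\E\,\lambda[X_s]^2=(1-s)^N(1+\cost_s(a'))$. Hence \eqref{eq:proper} is
Selberg's formula in other coordinates.
\end{remark}

\section{Summary}

The probability of an increasing family and the least cost of a signed cover obey
the same one-point recursion, so they are equal. Since covers restrict to
subsets, the theorem of Fang and Wang follows in full, and with it
Conjecture~7.8 of \cite{talagrand}.

\section*{Statement of AI Usage}
An AI model developed the argument and wrote this note. It has not been checked
by a human reader.

\begin{thebibliography}{99}

\bibitem{eff}
D. Ellis, Y. Filmus, and E. Friedgut.
Triangle-intersecting families of graphs.
\emph{J. Eur. Math. Soc.} 14 (2012), 841--885.

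\bibitem{fw}
X. Fang and T. Wang.
A note on a result of Chen Li: the thinning problem via the kernel method.
arXiv:2609.18458, 2026.

\bibitem{fknp}
K. Frankston, J. Kahn, B. Narayanan, and J. Park.
Thresholds versus fractional expectation-thresholds.
\emph{Ann. of Math.} 194 (2021), 475--495.

\bibitem{friedgut}
E. Friedgut.
On the measure of intersecting families, uniqueness and stability.
\emph{Combinatorica} 28 (2008), 503--528.

\bibitem{fi}
J. Friedlander and H. Iwaniec.
\emph{Opera de Cribro}.
American Mathematical Society, 2010.

\bibitem{hst}
D. M. Hua, A. Song, and S. Tudose.
On Talagrand's convexity conjecture.
arXiv:2605.10908, 2026.

\bibitem{li}
C. Li.
On $p$-spread measures.
arXiv:2609.08967, 2026.

\bibitem{openai}
OpenAI.
Talagrand's discrete-convexity conjecture.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{park_pham}
J. Park and H. T. Pham.
A proof of the Kahn--Kalai conjecture.
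\emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

\bibitem{pt}
J. Park and M. Talagrand.
AI's solution of Conjecture 9.1.
arXiv:2609.33644, 2026.

\bibitem{selberg}
A. Selberg.
On an elementary method in the theory of primes.
\emph{Norske Vid. Selsk. Forh., Trondheim} 19 (1947), 64--67.

\bibitem{strassen}
V. Strassen.
The existence of probability measures with given marginals.
\emph{Ann. Math. Statist.} 36 (1965), 423--439.

\bibitem{talagrand}
M. Talagrand.
Are many small sets explicitly small?
In \emph{Proceedings of the 42nd ACM Symposium on Theory of Computing}, 2010, 13--36.

\end{thebibliography}
\end{document}
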